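# A short proof of two-time uniqueness for variable-coefficient Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Federico, Li and Yu proved that a solution of $\partial_tu=i(\operatorname{div}(A\nabla u)+Vu)$ vanishes if $|x||\nabla A|$ is small and $u$ decays faster than every $e^{-k|x|^3}$ at two times. We give a short, self-contained proof using one energy estimate and one Carleman inequality. It needs no logarithmic convexity, vanishing-viscosity limit, subordination inequality or lower bound on annuli. It also proves more: a single Gaussian rate $e^{-k|x|^2}$ suffices, and $A$ need only be Lipschitz.

## 1. Introduction

Throughout, $A=(a_{jl}(x))$ is a real symmetric, locally Lipschitz matrix on $\mathbb R^n$ with $\lambda I\le A\le\Lambda I$, where $\lambda>0$. The potential $V\in L^\infty(\mathbb R^n)$ is real. We consider distributional solutions $u\in C([0,1];L^2(\mathbb R^n))$ of

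$$
\partial_tu=i(L+V)u,\qquad L=\operatorname{div}(A\nabla\,\cdot\,).\tag{1}
$$

### Known results

For $A=I$ and $V=0$, Hardy's uncertainty principle [9] says that sufficiently fast Gaussian decay at $t=0$ and $t=1$ forces $u\equiv0$. Escauriaza, Kenig, Ponce and Vega [3, 4, 5] extended this to equations with potentials. For variable coefficients, the main theorem of Federico, Li and Yu is the following.

**Theorem A** ([8, Theorem 1.1]). *There is $\varepsilon_0=\varepsilon_0(n,\lambda,\Lambda)>0$ with the following property. If $A\in C^3$, $\sup|x||\nabla A|\le\varepsilon_0$, and $e^{k|x|^3}u(0),\,e^{k|x|^3}u(1)\in L^2$ for every $k>0$, then $u\equiv0$.*

They reached a Gaussian rate for block matrices $A=\operatorname{diag}(a_{11}(x_1),\widetilde A(x'))$ [8, Theorem 1.2].

The best later result that I know is due to Fanelli, Song, Wang, Zheng and Zhou [7]. They lower the exponent $3$ to any exponent greater than $2$, under the stronger assumption that $(1+|x|)^3(|\nabla A|+|\nabla^2A|+|\nabla^3A|)$ is small. They also allow magnetic potentials, which we do not treat. Their Gaussian result again requires a block structure.

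The proofs for general $A$ in [7] and [8] follow the same plan:

1. Prove logarithmic convexity of $\|e^{\beta|x|^2}u(t)\|$, justified by a dissipative approximation and passages to the limit.
2. Transfer this estimate to super-Gaussian weights.
3. Use a Carleman inequality to bound a nonzero solution from below on large annuli, contradicting step 2.

### What is new

We give a shorter proof of a stronger statement.

**Theorem 1.** *There are $\varepsilon_0,k>0$, depending only on $n,\lambda,\Lambda$, with the following property. Suppose that $|x||\nabla A(x)|\le\varepsilon_0$ almost everywhere. If $u\in C([0,1];L^2)$ solves (1) and*

$$
e^{k|x|^2}u(0),\ e^{k|x|^2}u(1)\in L^2(\mathbb R^n),
$$

*then $u\equiv0$.*

Theorem 1 contains Theorem A, because $|x|^2\le1+|x|^3$. The exponent $2$ cannot be lowered, as the free solution $(1+4it)^{-n/2}e^{-|x|^2/(1+4it)}$ shows. We do not optimize $k$. To my knowledge, both the Gaussian rate without block structure and the Lipschitz regularity are new.

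The idea is to use a Carleman weight that behaves like

$$
K(R|x|)^{4/3}-R^4(t-\tfrac12)^2,\qquad K\text{ fixed},\quad R\to\infty .
$$

This weight is subquadratic in $x$. Hence any Gaussian decay at intermediate times, however weak, justifies its use, and one application of the heat semigroup supplies such decay. Near $t=0$ and $t=1$, the spatial part of the weight costs a factor $e^{CR^4/k^2}$, while the temporal part gains $e^{-R^4/4}$. For large $k$, letting $R\to\infty$ finishes the proof. Steps 1 and 2 disappear, and so does the lower bound on annuli.

The whole proof is in Sections 2–4. Section 5, which is not needed for Theorem 1, recovers the block theorem of [8] and shows that smallness is needed only at infinity.

**Sources of the ideas.** Lemma 2 is a standard weighted energy estimate (see [2, 4, 8]), which we prove in full. Heat regularization in this problem comes from [4]. The exponent $4/3$ goes back to Meshkov [11] and was used for Schrödinger evolutions in [6]. A weight $\mu|x/R|^{4/3}$ plus a function of $t$ is used for step 3 in [7]. Mollifying the coefficients of a multiplier is a familiar way to handle Lipschitz coefficients in Carleman estimates.

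## 2. The energy estimate

Multiplying $u$ by $e^{-it\|V\|_\infty}$, we may assume that $V\le0$. Under the hypothesis of Theorem 1, $A$ is globally Lipschitz. By standard elliptic regularity,

$$
H=-(L+V)\ge0
$$

is self-adjoint on $L^2$ with domain $W^{2,2}(\mathbb R^n)$. Moreover $u(t)=e^{-itH}u(0)$, since by (1) the inner product $(u(t),e^{-itH}g)$ is constant for each $g\in W^{2,2}$.

**Lemma 2.** *Let $\operatorname{Re}\tau>0$ and $a>0$, and define $a_\tau$ by*

$$
\frac1{a_\tau}=\frac1a+\frac{4\Lambda|\tau|^2}{\operatorname{Re}\tau}.
$$

*Then $\|e^{a_\tau|x|^2}e^{-\tau H}g\|_2\le\|e^{a|x|^2}g\|_2$ for all $g\in L^2$.*

*Proof.* Put $\gamma=\Lambda|\tau|^2/\operatorname{Re}\tau$. For $0\le s\le1$ and $r>0$, let

$$
h(s)=e^{-s\tau H}g,\qquad \psi(s,x)=\frac{\min(|x|^2,r^2)}{a^{-1}+4\gamma s}.
$$

The function $\psi$ is bounded and Lipschitz, and $\partial_s\psi+\gamma|\nabla\psi|^2\le0$. Write $|\xi|_A^2=A\xi\cdot\bar\xi$. For $s>0$, integration by parts and $V\le0$ give

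$$
\begin{aligned}
\frac12\frac d{ds}\|e^\psi h\|_2^2
&=\int e^{2\psi}\,\partial_s\psi\,|h|^2-\operatorname{Re}\big[\tau\,(Hh,e^{2\psi}h)\big]\\
&\le\int e^{2\psi}\Big(\partial_s\psi\,|h|^2-(\operatorname{Re}\tau)|\nabla h|_A^2+2|\tau||\nabla h|_A|\nabla\psi|_A|h|\Big)\\
&\le\int e^{2\psi}\big(\partial_s\psi+\gamma|\nabla\psi|^2\big)|h|^2\le0 .
\end{aligned}
$$

Compare $s=1$ with $s=0$ and let $r\to\infty$. ∎

## 3. The Carleman inequality

In this section, norms, inner products and integrals are over $\mathbb R^{1+n}$, the gradient $\nabla$ acts in $x$, and repeated indices are summed. Put

$$
\rho=(1+|x|^2)^{1/2},\qquad \varphi=\tfrac34\rho^{4/3}.
$$

**Lemma 3.** *There is $K=K(n,\lambda,\Lambda)\ge3$ such that, if $\rho|\nabla A|\le1/K$ almost everywhere, then*

$$
\|e^{K\varphi(x)-t^2}w\|\le\|e^{K\varphi(x)-t^2}(i\partial_t+L)w\|\qquad\text{for all }w\in C_c^\infty(\mathbb R^{1+n}).
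$$

*Proof.* The constants $C$, and those implicit in $O(\cdot)$, depend only on $n,\lambda,\Lambda$ and not on $K$. With $m=\rho^{-2/3}\le1$, we have

$$
\nabla\varphi=mx,\qquad
\nabla^2\varphi=m\Big(I-\frac{2\,x\otimes x}{3\rho^2}\Big)\ge\frac m3I,\qquad
\frac{|\nabla\varphi|}{\rho}+|\nabla^2\varphi|+|\nabla^3\varphi|\le Cm.\tag{2}
$$

Set $f=e^{K\varphi-t^2}w$ and

$$
Q=\int m\big(|\nabla f|^2+K^2|\nabla\varphi|^2|f|^2\big)
=\int\Big(m|\nabla f|^2+K^2\frac{|x|^2}{\rho^2}|f|^2\Big).
$$

The exponent $4/3$ is chosen so that the last coefficient does not decay at infinity.

*Step 1: $Q$ controls $\|f\|^2$.* Since $\operatorname{div}(x/\rho^2)\ge1-3|x|^2/\rho^2$ and $\rho^{-2}\le m$, integration by parts gives

$$
K\int\Big(1-\frac{3|x|^2}{\rho^2}\Big)|f|^2\le2K\int\frac{|x|}{\rho^2}|f||\nabla f|\le Q .
$$

As $3K\le K^2$, it follows that

$$
\|f\|^2\le 2Q/K\le Q.\tag{3}
$$

*Step 2: conjugation.* Let $B=A*\eta$, where $\eta$ is a fixed smooth probability density supported in the unit ball of $\mathbb R^n$. The values of $\rho$ at points at most a unit distance apart differ by at most a factor $2$. Hence

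$$
|A-B|+|\nabla A|+|\nabla B|+|\nabla^2B|\le\frac C{K\rho}.\tag{4}
$$

Put $X=A\nabla\varphi$, $Y=B\nabla\varphi$ and $q=A\nabla\varphi\cdot\nabla\varphi$. For a real vector field $Z$, let $T_Z$ be the skew-symmetric operator $2Z\cdot\nabla+\operatorname{div}Z$. Then

$$
e^{K\varphi-t^2}(i\partial_t+L)w=Sf+Nf-KT_{X-Y}f,\tag{5}
$$

where

$$
S=i\partial_t+L+K^2q,\qquad N=2it-KT_Y .
$$

By (2) and (4), $|X-Y|+|\operatorname{div}(X-Y)|\le Cm/K$. With (3), this gives

$$
\|KT_{X-Y}f\|\le C\sqrt Q.\tag{6}
$$

*Step 3: the cross term.* We expand $\operatorname{Re}(Sf,Nf)$. The terms $\operatorname{Re}(i\partial_tf,T_Yf)$ and $\operatorname{Re}((L+K^2q)f,2itf)$ vanish, because each pairs a symmetric operator with a skew-symmetric one that commutes with it. The other three terms are

$$
\begin{aligned}
\operatorname{Re}(i\partial_tf,2itf)&=\int t\,\partial_t|f|^2=-\|f\|^2,\\
-K^3\operatorname{Re}(qf,T_Yf)&=-K^3\int q\operatorname{div}(|f|^2Y)=K^3\int(Y\cdot\nabla q)|f|^2,\\
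-K\operatorname{Re}(Lf,T_Yf)&=K\operatorname{Re}\int\big(M\nabla f\cdot\nabla\bar f+f\,A\nabla\bar f\cdot\nabla\operatorname{div}Y\big),
\end{aligned}
$$

where $M_{lp}=2a_{lj}\partial_jY_p-Y\cdot\nabla a_{lp}$. To obtain the last line, integrate by parts once and use the identities

$$
\partial_j(T_Yf)=T_Y\partial_jf+2(\partial_jY_p)\partial_pf+(\partial_j\operatorname{div}Y)f,
$$

$$
\operatorname{Re}\int a_{lj}\,\partial_l\bar f\;T_Y\partial_jf
=\int a_{lj}\operatorname{div}\big(\partial_l\bar f\,\partial_jf\;Y\big)
=-\int(Y\cdot\nabla a_{lj})\,\partial_l\bar f\,\partial_jf .
$$

Let $G=2A(\nabla^2\varphi)A$, so that $G\ge\frac23\lambda^2mI$. The product rule, (2) and (4) give

$$
M=G+O(m/K),\qquad
Y\cdot\nabla q=G\nabla\varphi\cdot\nabla\varphi+O(m/K)|\nabla\varphi|^2,\qquad
|\nabla\operatorname{div}Y|\le Cm .
$$

By (3), $\int m|f||\nabla f|\le\|f\|\sqrt Q\le\sqrt{2/K}\,Q$. Adding the three terms, we find that for large $K$

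$$
\operatorname{Re}(Sf,Nf)\ge\Big(\tfrac23\lambda^2K-C\sqrt K\Big)Q\ge\tfrac12\lambda^2KQ .
$$

Thus $\|Sf+Nf\|^2\ge2\operatorname{Re}(Sf,Nf)\ge\lambda^2KQ$. By (5), (6) and (3),

$$
\|e^{K\varphi-t^2}(i\partial_t+L)w\|\ge(\lambda\sqrt K-C)\sqrt Q\ge\sqrt Q\ge\|f\|
$$

once $K$ is large enough. ∎

## 4. Proof of Theorem 1

Take $K$ from Lemma 3 and set

$$
\varepsilon_0=\frac1{2K},\qquad b=(8K^3)^{1/2},\qquad k=(1+8\Lambda)b .
$$

From now on $C$ may also depend on $u$, $A$ and $V$, but not on the parameters $R$ and $r$.

*Step 1: rescale the Carleman inequality.* For large $R$, the matrix $A_R(x)=A(x/R)$ satisfies

$$
\rho|\nabla A_R|\le R^{-1}\|\nabla A\|_\infty+\varepsilon_0\le1/K .
$$

Apply Lemma 3 to $A_R$ in the variables $(R^2(t-\frac12),Rx)$. With

$$
\Phi_R(t,x)=K\varphi(Rx)-R^4(t-\tfrac12)^2,
$$

we obtain $R^2\|e^{\Phi_R}w\|\le\|e^{\Phi_R}(i\partial_t+L)w\|$. When $R^2\ge1+\|V\|_\infty$, the potential can be absorbed:

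$$
\|e^{\Phi_R}w\|\le\|e^{\Phi_R}(i\partial_t-H)w\|.\tag{7}
$$

By mollification, (7) holds for every compactly supported $w\in C^1(\mathbb R;W^{2,2})$.

*Step 2: smooth the solution once.* For $t\in\mathbb R$, define

$$
v(t)=e^{-(1/k+it)H}u(0)=e^{-(1/k+i(t-1))H}u(1).
$$

By the spectral theorem, $v\in C^1(\mathbb R;W^{2,2})$, $(i\partial_t-H)v=0$, and $\|v(t)\|_2$ is constant. Since $e^{-H/k}$ is injective, it suffices to prove that $v(0)=0$.

Lemma 2, applied to the first formula for $v$, gives some $\delta>0$ with

$$
\|e^{\delta|x|^2}v(t)\|_2\le C\qquad\text{for }-1\le t\le2.\tag{8}
$$

If $\tau=1/k+is$ with $|s|\le1/k$, then $|\tau|^2/\operatorname{Re}\tau\le2/k$. So Lemma 2 with $a=k$, applied to the first formula near $t=0$ and to the second near $t=1$, gives

$$
\|e^{b|x|^2}v(t)\|_2\le C\qquad\text{for }t\in J:=[-\tfrac1k,0]\cup[1,1+\tfrac1k].\tag{9}
$$

*Step 3: cut off.* Choose smooth cutoffs $\chi(t)$ and $\theta(x)$ with values in $[0,1]$. Let $\chi=1$ on $[0,1]$, with support in $[-\frac1k,1+\frac1k]$. Let $\theta=1$ for $|x|\le1$ and $\theta=0$ for $|x|\ge2$. For $r>1$, put $\theta_r(x)=\theta(x/r)$ and apply (7) to $w=\chi\theta_rv$. We have

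$$
(i\partial_t-H)w=i\chi'\theta_rv+\chi[L,\theta_r]v .
$$

The last term is bounded by $C(|v|+|\nabla v|)$ and is supported in $r\le|x|\le2r$. There $\Phi_R\le C(Rr)^{4/3}$.

To control $\nabla v$, let $\zeta=\min\{1,(|x|-r+1)_+\}$. By (8), uniformly for $t\in\operatorname{supp}\chi$,

$$
\int\zeta\,(|v|^2+|\nabla v|^2)\,dx
=\int\bar v\,(\zeta v-\zeta\Delta v-\nabla\zeta\cdot\nabla v)\,dx
\le C\|v(t)\|_{L^2(|x|>r-1)}\le Ce^{-\delta(r-1)^2}.
$$

Hence, for fixed $R$, $\|e^{\Phi_R}\chi[L,\theta_r]v\|\to0$ as $r\to\infty$. By Fatou's lemma,

$$
\|e^{\Phi_R}\chi v\|\le\|e^{\Phi_R}\chi'v\|.\tag{10}
$$

*Step 4: let $R\to\infty$.* For $|t-\frac12|\le R^{-2}$ we have $\chi=1$ and $\Phi_R\ge-1$. So the left side of (10) is at least $(eR)^{-1}\|v(0)\|_2$.

For the right side, Young's inequality and $b^2=8K^3$ give

$$
K\varphi(Rx)\le K+K(R|x|)^{4/3}=K+(b|x|^2)^{2/3}(R^4/8)^{1/3}\le K+b|x|^2+R^4/8.\tag{11}
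$$

On $\operatorname{supp}\chi'\subset J$ we have $(t-\frac12)^2\ge\frac14$, so $\Phi_R\le K+b|x|^2-R^4/8$ there. Now (9) and (10) yield

$$
\|v(0)\|_2\le CR\,e^{-R^4/8}\longrightarrow0 .
$$

Therefore $v(0)=0$ and $u\equiv0$. This proves Theorem 1, and with it Theorem A. ∎

## 5. Two complements

### Block matrices

**Theorem 4.** *Write $x=(y,z)\in\mathbb R^d\times\mathbb R^{n-d}$ with $1\le d<n$, and let $\varepsilon_0,k$ be the constants of Section 4 in dimension $d$. Suppose that $A=\operatorname{diag}(A_1(y),A_2(z))$ is globally Lipschitz and that $|y||\nabla A_1|\le\varepsilon_0$ almost everywhere. If $u$ solves (1) and $e^{k|y|^2}u(0),\,e^{k|y|^2}u(1)\in L^2(\mathbb R^n)$, then $u\equiv0$.*

*Proof.* Replace $x$ by $y$ in all weights and spatial cutoffs. The proof of Lemma 2 is unchanged.

In Lemma 3, form $B,X,Y,q,Q$ from $A_1$ and $\nabla_y$. The only change is that $S$ acquires the summand $L_2=\operatorname{div}_z(A_2\nabla_z\,\cdot\,)$. The skew-symmetric operator $N$ commutes with $\nabla_z$ and with $A_2(z)$, so

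$$
\operatorname{Re}(L_2f,Nf)=-\operatorname{Re}(A_2\nabla_zf,N\nabla_zf)=0 .
$$

Thus Lemma 3 holds with no smallness condition on $A_2$.

In Section 4, the function $w=\chi\theta_rv$ now has compact support only in $(t,y)$. Inequality (7) extends to it by cutting off in $z$, since the weight does not depend on $z$. The rest of the proof is unchanged. ∎

This recovers [8, Theorem 1.2]. There $A=\operatorname{diag}(a_{11}(x_1),\widetilde A(x'))$, the norms $\|a_{11}\|_{C^2}$ and $\|\widetilde A\|_{C^3}$ are finite, $|x'||\nabla\widetilde A|$ is small, and $u(0),u(1)$ have sufficiently fast Gaussian decay.

For $n\ge2$, take $y=x'$ and $z=x_1$ in Theorem 4. For $n=1$, put $y=\int_0^xa_{11}^{-1/2}$ and $h=a_{11}^{1/4}$. As a function of $(t,y)$, the product $hu$ solves (1) with $A=1$ and the bounded real potential $V-h^{-1}\partial_y^2h$. Since $y^2\le x^2/\lambda$, Theorem 1 applies.

### Smallness only at infinity

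In [8, Remark 1.3(3)] the authors ask whether it suffices for $\limsup_{|x|\to\infty}|x||\nabla A|$ to be small, or even just finite. We answer the first question; the second is not addressed here.

For this result alone we use classical elliptic unique continuation ([1], [10, §17.2]) in the following form. Let $P$ be a second-order elliptic operator on a connected open set, with real, locally Lipschitz leading coefficients and bounded lower-order coefficients. Then a $W^{2,2}_{\rm loc}$ solution of $PU=0$ that vanishes on a nonempty open subset vanishes identically.

**Theorem 5.** *Theorem 1 remains true if its smallness hypothesis is replaced by $\operatorname{ess\,sup}_{|x|>r_0}|x||\nabla A|<\varepsilon_0$ for some $r_0>0$.*

*Proof.* The matrix $A$ is still globally Lipschitz, so $v$ is defined as before and satisfies (8) and (9). Put $\omega=\min\{1,\sigma\log_+(|x|/r_0)\}$. For small $\sigma>0$, the matrix $\omega A+(1-\omega)\lambda I$ satisfies the hypotheses of Theorem 1, and it equals $A$ for $|x|\ge r_1:=r_0e^{1/\sigma}$. Hence (7) holds for $w$ supported in $|x|\ge r_1$.

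By translation in time, we may replace $\frac12$ in $\Phi_R$ by any $t_0\in[\frac25,\frac35]$. Since $(t-t_0)^2>\frac18$ on $J$, (9) and (11) give $\|e^{\Phi_R}\chi'v\|\le C$.

Repeat Step 3 of Section 4 with $w=\chi(\theta_r-\theta_{r_1})v$. The one new commutator term is supported in $|x|\le2r_1$. Put $\Omega=\{|x|>3r_1\}$, and regard $\varphi$ as a function of the radius. We obtain

$$
e^{2K\varphi(3Rr_1)}\int_{|t-t_0|<R^{-2}}\|v(t)\|_{L^2(\Omega)}^2\,dt\le Ce^{2K\varphi(2Rr_1)} .
$$

Letting $R\to\infty$ and using the continuity of $v$ gives $v(t_0)=0$ on $\Omega$. Since $v$ is real-analytic in $t$, it follows that $v(t)=0$ on $\Omega$ for all $t\in\mathbb R$.

Let $E$ be the spectral measure of $H$. For $g\in L^2$ supported in $\Omega$, the finite measure $(E(\cdot)v(0),g)$ has Fourier transform $(v(t),g)=0$, so it vanishes. Therefore $U(s,\cdot)=e^{-s\sqrt H}v(0)$ vanishes on $\Omega$ for every $s>0$. Also, $U\in W^{2,2}_{\rm loc}$ solves $(\partial_s^2+L+V)U=0$ in $(0,\infty)\times\mathbb R^n$. Elliptic unique continuation gives $U=0$. Hence $v(0)=0$ and $u\equiv0$. ∎
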